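\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Completeness of the vectorial Darboux transformation \\ and the codimension of blow-up for \\ matrix Fokas-Lenells equations}}
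\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using squared eigenfunctions, we prove a converse of the vectorial Darboux transformation for the matrix Fokas-Lenells equation. On a compact rectangle, every smooth solution is exactly a finite Darboux transform of an arbitrarily small solution, and multi-solitons are dense among all solutions. We also determine how large the set of singular transforms is when the nonlinearity is indefinite. If exactly one of the two signature matrices is definite, of size $m_0$, the singular parameters have codimension at least $2m_0-1$, for every seed and every spectral matrix. This bound is sharp. If both are indefinite, there are open sets of singular multi-solitons. By completeness, the same alternative holds for arbitrary data. In particular, the vector Fokas-Lenells equation with mixed signs has solutions that blow up, but generic data, of any size, give global solutions.
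\end{abstract}

\section{Introduction}
The \emph{Fokas-Lenells (FL) equation} \cite{Fokas,LF} has the integrable matrix versions
\begin{equation}
 u_{xt} = N(u) := u + \ii \, ( u \, v \, u_x + u_x \, v \, u ) \, , \qquad v = \sigma_1 u^\dagger \sigma_2 \, . \label{FL}
\end{equation}
The unknown $u(x,t)$ is an $m_2 \times m_1$ matrix, and the constant matrices $\sigma_j$ satisfy $\sigma_j = \sigma_j^\dagger = \sigma_j^{-1}$. We distinguish three types.
\begin{itemize}
\item Type I: $\sigma_1$ and $\sigma_2$ are both definite.
\item Type II: exactly one of them is definite. Its size is denoted by $m_0$.
\item Type III: both are indefinite.
\end{itemize}
The vector FL equation with mixed signs \cite{GL,LFZ} is of type II, with $m_0=1$.

M\"uller-Hoissen and Ye \cite{MHY} found a vectorial Darboux transformation for (\ref{FL}). From a seed solution $u$ and an $n \times n$ spectral matrix $\Gamma$, it produces a solution $u'$ on the set where a matrix $\Omega(x,t)$, the Darboux potential, is invertible. Their theorem does not say when this set is the whole plane, nor which solutions can be reached. The first question is posed as an open problem for $n$-solitons in Section~4.1 of \cite{MHY}, and is partly answered there for $n=2$ and real eigenvalues.

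Ling, Feng and Zhu \cite{LFZ} constructed solitons of the two-component equation for both signs. For the definite two-component equation, Dong and Wang \cite{DW} proved regularity of real-spectrum limits of the one-fold transformation. Global existence for the scalar equation has been obtained by inverse scattering \cite{CF,LCF}. In the loop group approach, dressing is globally defined for compact real forms \cite{TU,Brander}. Type I is the analogue of that situation, and we include it only for comparison. For non-compact forms, the set of factorizable loops is known to be open and dense in the identity component (see \cite{Brander}). This does not decide regularity, since a solution sweeps out a two-dimensional surface. What matters is whether the complement has codimension greater than two.

In this work, we prove three results.
\begin{enumerate}
\item \emph{Regularity} (Theorem~\ref{thm:reg} and Proposition~\ref{prop:sharp}). In type II, for any seed and any $\Gamma$, the parameters for which $\Omega$ is singular somewhere have codimension at least $2m_0-1$. The bound is attained by $n$-solitons for each $n \geq 2$. In type III, an open set of $n$-solitons is singular.
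\item \emph{Completeness} (Theorem~\ref{thm:complete}). In all types, every smooth solution on a compact rectangle is the transform, with finite $n$ and diagonal $\Gamma$, of a solution as close as we like to any prescribed one.
\item \emph{Generic global existence} (Theorem~\ref{thm:blowup} and Corollary~\ref{cor:ivp}). Among arbitrary data for (\ref{FL}), blow-up has codimension $2m_0-1$ in type II. In type III it occurs on an open set.
\end{enumerate}
The third result holds although the conserved density $\mathrm{tr}(v_x u_x)$ is indefinite.

Several tools have a known origin. Completeness of squared eigenfunctions goes back to Kaup \cite{Kaup}. We need a version on two intersecting segments, and prove it. The step from a dense span of vector fields to a dense orbit follows the idea of the infinite-dimensional Chow-Rashevskii theorems (see \cite{HL}, for example). Reducing large data to small data and a finite-dimensional problem is in the spirit of Beals and Coifman \cite{BC}. The minimality condition in Section~\ref{sec:reg} is the controllability condition familiar from the theory of the Lyapunov equation.

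Section~\ref{sec:DT} recalls the transformation and derives rules for inverting and composing it. Sections~\ref{sec:reg}, \ref{sec:complete} and \ref{sec:blowup} prove the three results, in this order. Section~\ref{sec:concl} states what remains open. An estimate for ordinary differential equations is deferred to Appendix~\ref{app}.

\section{Inversion and composition of vectorial Darboux transformations}
\label{sec:DT}
Let $\Gamma$ be a constant invertible $n \times n$ matrix and $\eta = (\eta_1,\eta_2)$, where $\eta_j$ has size $n \times m_j$. Our $\eta_2$ is called $\tilde\eta_2$ in \cite{MHY}. An asterisk denotes complex conjugation. We set
\[
 \theta_j = \sigma_j \eta_j^\dagger \, , \qquad A = \eta_1 \theta_1 \, , \qquad B = \eta_2 \theta_2 \, .
\]
We call $(\Gamma,\eta,\Omega)$ a \emph{Darboux triple} for $u$ if
\begin{align}
 & \Gamma \eta_{1x} = -\half \eta_1 + \eta_2 u_x \, , &&
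   \eta_{2x} = \half \Gamma^{-1} \eta_2 - \ii \, \eta_1 v_x \, , \label{linx} \\
 & \eta_{1t} = -\half \Gamma \eta_1 + (\eta_2 + \ii \, \eta_1 v) \, u \, , &&
   \eta_{2t} = \half \Gamma \eta_2 + \ii \, (\Gamma \eta_1 - \eta_2 u) \, v \, , \label{lint} \\
 & \Omega_x = \ii \, \eta_{1x} \theta_1 + \half \Gamma^{-1} B \, \Gamma^{\dagger -1} \, , &&
   \Omega_t = \half (B - \ii A \Gamma^\dagger) + \ii \, \eta_1 v \, \theta_2 \, , \label{dOm} \\
 & \Omega - \Omega^\dagger = \ii A \, , &&
   \Gamma \Omega + \Omega^\dagger \Gamma^\dagger = B \, . \label{alg}
\end{align}
We also use this notion along a horizontal or vertical segment. Then $u$ is any $C^1$ function, and only the derivatives along the segment are prescribed.

Given the second equation in (\ref{alg}), the first is equivalent to the Lyapunov equation
\begin{equation}
 \Gamma \Omega + \Omega \Gamma^\dagger = \ii A \Gamma^\dagger + B \, . \label{Lyap}
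\end{equation}
Inserting (\ref{linx}) and (\ref{lint}) shows that the right hand sides of (\ref{dOm}) satisfy the $x$- and $t$-derivatives of (\ref{alg}), and hence those of (\ref{Lyap}).

The \emph{spectrum condition} means that the spectra of $\Gamma$ and $-\Gamma^\dagger$ are disjoint. In that case (\ref{Lyap}) has a unique solution $\Omega$. It satisfies (\ref{dOm}) by the preceding observation. It satisfies (\ref{alg}) because $\Omega^\dagger + \ii A$ also solves (\ref{Lyap}).

Theorem~4.1 and Corollary~4.2 of \cite{MHY} state the following.

\begin{theorem}
\label{thm:MHY}
If $u$ is a smooth solution of (\ref{FL}) and $(\Gamma,\eta,\Omega)$ a Darboux triple for $u$, then
\begin{equation}
 u' = u - \theta_2 \, \Omega^{-1} \eta_1 \label{DT}
\end{equation}
solves (\ref{FL}) wherever $\Omega$ is invertible.
\end{theorem}

The next two lemmas hold on open sets, and also along segments.

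\begin{lemma}
\label{lem:inv}
Where $\Omega$ is invertible,
\[
 \Gamma' = -\Gamma^\dagger \, , \qquad \eta_1' = \Omega^{-1} \eta_1 \, , \qquad
 \eta_2' = \Omega^{\dagger -1} \eta_2 \, , \qquad \Omega' = -\Omega^{-1}
\]
is a Darboux triple for $u'$, and it transforms $u'$ into $u$.
\end{lemma}
\begin{proof}
The primed version of (\ref{alg}) and the last assertion are immediate. We have $u' = u - \theta_2 \eta_1'$ and $v' = v - \theta_1 \eta_2'$, so (\ref{alg}) gives
\begin{equation}
 \eta_2 + \ii \, \eta_1 v = \Omega \, (\eta_2' + \ii \, \eta_1' v') \, , \qquad
 \Gamma \eta_1 - \eta_2 u = \Omega^\dagger (\Gamma' \eta_1' - \eta_2' u') \, . \label{aux}
\end{equation}
By (\ref{alg}), the equations (\ref{dOm}) can be written as
\begin{align}
 \Omega_x &= \ii \, \eta_{1x} \theta_1 + \half (\Omega \Gamma^{\dagger -1} + \Gamma^{-1} \Omega^\dagger) \, , \label{Omx} \\
 \Omega_t &= (\eta_2 + \ii \, \eta_1 v) \, \theta_2 - \half (\Gamma \Omega + \Omega \Gamma^\dagger) \, , \label{Omt}
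\end{align}
and we also have $\Omega_t^\dagger = \ii (\Gamma \eta_1 - \eta_2 u) \theta_1 + \half (\Gamma \Omega^\dagger + \Omega^\dagger \Gamma^\dagger)$. We differentiate $\Omega \eta_1' = \eta_1$ and $\Omega^\dagger \eta_2' = \eta_2$. Using $\theta_{2x} = \half \theta_2 \Gamma^{\dagger -1} + \ii \, u_x \theta_1$, we find
\begin{align*}
 \Omega \, \eta_{1t}' &= \half \Omega \Gamma^\dagger \eta_1' + (\eta_2 + \ii \, \eta_1 v) \, u' \, , \\
 \Omega^\dagger \eta_{2t}' &= -\half \Omega^\dagger \Gamma^\dagger \eta_2' + \ii \, (\Gamma \eta_1 - \eta_2 u) \, v' \, , \\
 \Gamma \Omega \, \eta_{1x}' &= -\half \Omega^\dagger \eta_1' + \eta_2 \, (u_x - \theta_{2x} \eta_1') \, , \\
 \Omega^\dagger \eta_{2x}' &= -\half \Omega \Gamma^{\dagger -1} \eta_2' - \ii \, \eta_1 (v_x - \theta_{1x} \eta_2') \, .
\end{align*}
By (\ref{aux}), the first two equations are the primed version of (\ref{lint}). Subtracting $B \eta_{1x}'$ from the third and adding $\ii A \eta_{2x}'$ to the fourth gives the primed version of (\ref{linx}).

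Next, $\Omega'_t = \Omega^{-1} \Omega_t \Omega^{-1}$ and (\ref{aux}) give the primed version of (\ref{Omt}). Finally, multiply the primed version of (\ref{Omx}) by $\Omega$ from the left and by $\Omega^\dagger$ from the right. Both sides become $\Omega_x (I_n - \ii \, \eta_1' \theta_1)$.
\end{proof}

The zeros of $\det \Omega$ are therefore true singularities, in the following sense.

\begin{corollary}
\label{cor:true}
If $\det \Omega$ vanishes at one endpoint of a vertical segment, and nowhere else on it, then $u'$ is unbounded near that endpoint.
\end{corollary}
\begin{proof}
If $u'$ were bounded, the primed versions of (\ref{lint}) and (\ref{dOm}) would bound $\eta'$ and then $\Omega' = -\Omega^{-1}$.
\end{proof}

\begin{lemma}
\label{lem:comp}
Consider a Darboux triple for $u$ of the form
\[
 \tilde\Gamma = \begin{pmatrix} \Gamma & 0 \\ 0 & \gamma \end{pmatrix} , \qquad
 \tilde\eta = \begin{pmatrix} \eta \\ \xi \end{pmatrix} , \qquad
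 \tilde\Omega = \begin{pmatrix} \Omega & \Omega_{12} \\ \Omega_{21} & \omega \end{pmatrix} .
\]
Assume that $\tilde\Gamma$ satisfies the spectrum condition, the number $\gamma$ is not an eigenvalue of $\Gamma$, and $\Omega$ is invertible. Let
\[
 \hat\xi_1 = \xi_1 - \Omega_{21} \Omega^{-1} \eta_1 \, , \quad
 \hat\xi_2 = \xi_2 - \Omega_{12}^\dagger \Omega^{\dagger -1} \eta_2 \, , \quad
 S = \omega - \Omega_{21} \Omega^{-1} \Omega_{12} \, .
\]
Then $\xi \mapsto \hat\xi$ is a linear bijection at each point, and $(\gamma,\hat\xi,S)$ is a Darboux triple for $u'$. Where $S = \det \tilde\Omega / \det \Omega$ is non-zero, it transforms $u'$ into the transform $\tilde u$ of $u$ by $(\tilde\Gamma,\tilde\eta,\tilde\Omega)$.
\end{lemma}
\begin{proof}
The lower left blocks of (\ref{alg}) read
\[
 \Omega_{21} - \Omega_{12}^\dagger = \ii \, \xi_1 \theta_1 \, , \qquad
 \gamma \, \Omega_{21} + \Omega_{12}^\dagger \Gamma^\dagger = \xi_2 \theta_2 \, .
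\]
Hence $\hat\xi$ is linear in $\xi$. Suppose $\hat\xi = 0$ and put $r = \Omega_{21} \Omega^{-1}$. Then $\xi_1 = r \eta_1$, so $\Omega_{12}^\dagger = r \Omega^\dagger$ and $\xi_2 = r \eta_2$. The second equation becomes $r (\gamma - \Gamma) \Omega = 0$. Thus $r=0$ and $\xi=0$.

Block inversion gives $\tilde u = u' - \sigma_2 \hat\xi_2^\dagger S^{-1} \hat\xi_1$. Where $S \neq 0$, we apply Lemma~\ref{lem:inv} to the large triple and keep only the last row of $\tilde\eta'$ and the last diagonal entry of $\tilde\Omega'$. This gives the triple
\[
 \big( -\gamma^\ast, \, (\hat\xi_1/S, \, \hat\xi_2/S^\ast), \, -1/S \big)
\]
for $\tilde u$, which transforms $\tilde u$ into $u'$. A second application of Lemma~\ref{lem:inv} shows that $(\gamma,-\hat\xi,S)$, and hence $(\gamma,\hat\xi,S)$, is a triple for $u'$.

By (\ref{alg}), $S - S^\ast = \ii \, \hat\xi_1 \sigma_1 \hat\xi_1^\dagger$ always holds. So, at a given point, $S \neq 0$ for a dense set of values of $\xi$. The equations for $(\hat\xi,S)$ extend to all values by continuity.
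\end{proof}

We call a transformation \emph{elementary} if $n=1$ and $\Gamma = \gamma$ with $\Re \gamma \neq 0$. We call $\Gamma$ \emph{simple} if it is diagonal, has distinct eigenvalues and satisfies the spectrum condition. By Lemma~\ref{lem:comp} and induction, a succession of elementary transformations whose parameters form a simple $\Gamma$ is a single vectorial transformation with this $\Gamma$.

\section{Regularity of Darboux transforms}
\label{sec:reg}
In this section, $\Gamma$ may have Jordan blocks and may violate the spectrum condition.

We call $\eta$ \emph{minimal} if $r \eta \neq 0$ for every left eigenvector $r$ of $\Gamma$. This is an open condition. Under the spectrum condition it is necessary for invertibility of $\Omega$, since $r \Gamma = \gamma r$ and $r \eta = 0$ imply $r \Omega (\gamma + \Gamma^\dagger) = 0$. Let $M_\Gamma$ be the set of constant pairs $(\eta,\Omega)$ that satisfy (\ref{alg}) with minimal $\eta$.

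\begin{lemma}
\label{lem:M}
If non-empty, $M_\Gamma$ is a smooth manifold of real dimension $2n(m_1+m_2)$, with tangent spaces given by the linearization of (\ref{alg}). Let $u$ be a smooth solution of (\ref{FL}) on $\R^2$. Then each $d \in M_\Gamma$ is the value at the origin of a unique Darboux triple. Its value at $(x,t)$ defines a diffeomorphism $d \mapsto d(x,t)$ of $M_\Gamma$.
\end{lemma}
\begin{proof}
Write $\Omega = H + \frac{\ii}{2} A$ with Hermitian $H$. What remains of (\ref{alg}) is the Hermitian equation
\[
 \Gamma H + H \Gamma^\dagger + \tfrac{\ii}{2} (\Gamma A - A \Gamma^\dagger) - B = 0 \, .
\]
Let a Hermitian matrix $W$ be trace-orthogonal to the range of the differential of the left hand side. Varying $H$, $\eta_2$ and $\eta_1$, in turn, gives $W \Gamma = - \Gamma^\dagger W$, $W \eta_2 = 0$ and $W \eta_1 = 0$. The row space of $W$ is thus $\Gamma$-invariant and annihilates $\eta$. By minimality, $W=0$. This proves the first assertion.

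The system (\ref{linx}), (\ref{lint}) is compatible by (\ref{FL}). The difference $C$ of the mixed derivatives computed from (\ref{dOm}) satisfies $\Gamma C + C \Gamma^\dagger = 0$. So $C$ vanishes under the spectrum condition, and then for all $\Gamma$ by continuity. The equations (\ref{alg}) are preserved, as observed after (\ref{Lyap}). Minimality is preserved because, for a left eigenvector $r$, the row $r \eta$ solves a homogeneous linear system. Integrating backwards inverts $d \mapsto d(x,t)$.
\end{proof}

The set $\Sigma = \{ \det \Omega = 0 \} \subset M_\Gamma$ does not depend on the seed. It is semi-algebraic. We can therefore partition it into finitely many smooth strata, on each of which the ranks of $\Omega$, $(\Omega,\eta_1)$ and $(\Omega^\dagger,\eta_2)$ are constant. We can also arrange that the boundary of a stratum consists of strata of lower dimension \cite[Section~9.1]{BCR}.

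\begin{proposition}
\label{prop:Sigma}
In type I, $\Sigma$ is empty. In type II, its strata have codimension at least $2m_0+1$. In type III, they have codimension at least $2$.
\end{proposition}
\begin{proof}
For an $m_2 \times m_1$ matrix $X$ and $y \in \R$, let $E = \ii \, \eta_1 \sigma_1 X^\dagger + y \, \eta_2$. Then
\begin{equation}
 \delta\eta_1 = \eta_2 X \, , \qquad \delta\eta_2 = \Gamma E \sigma_2 \, , \qquad \delta\Omega = E \, \eta_2^\dagger \label{tangent}
\end{equation}
solves the linearization of (\ref{alg}), so it is tangent to $M_\Gamma$. Fix a stratum. Let $K$ and $K'$ be the left kernels of $\Omega$ and $\Omega^\dagger$. There are three cases.

\noindent\textbf{(1)} $K \eta_1 = 0$ on the stratum. This always holds if $\sigma_1$ is definite, because $r \Omega = 0$ implies $r A r^\dagger = 0$.

For $r \in K$, (\ref{alg}) gives $r \Omega^\dagger = 0$ and $r \Gamma \Omega = r \eta_2 \theta_2$. If $K \eta_2$ were zero, $K$ would be $\Gamma$-invariant, contradicting minimality. So we can choose $r \in K$ with $w = r \eta_2 \neq 0$. We have
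\[
 w \, \sigma_2 \, w^\dagger = r \, \Gamma \Omega \, r^\dagger = 0 \, ,
\]
which is impossible in type I.

Suppose that (\ref{tangent}) is tangent to the stratum. As the rank of $\Omega$ is constant there, $r$ extends locally to a smooth section of $K$. Differentiating $r \Omega = 0$ and $r \eta_1 = 0$ gives
\[
 \delta r \, \Omega + y \, w \, \eta_2^\dagger = 0 \, , \qquad \delta r \, \eta_1 + w X = 0 \, .
\]
Multiplying the first equation by $r^\dagger$ yields $y=0$. Hence $\delta r \in K$, and the second equation yields $wX=0$. Now take $X = w^\dagger \xi$ with a row $\xi \in \mathbb{C}^{m_1}$. We conclude that $(\xi,y) \in \mathbb{C}^{m_1} \times \R$ is mapped injectively into the normal space of the stratum. The codimension is at least $2m_1+1$.

\noindent\textbf{(2)} $K' \eta_2 = 0$ on the stratum. This always holds if $\sigma_2$ is definite, because $r \Omega^\dagger = 0$ implies $r B r^\dagger = 0$. The substitution
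\[
 (\sigma_1,\sigma_2,\Gamma,\eta_1,\eta_2,\Omega) \mapsto
 \big( \sigma_2^T, \, \sigma_1^T, \, -\Gamma^\ast, \, \theta_2^T, \, -\ii \, \Gamma^\ast \theta_1^T, \, \ii \, (\Gamma \Omega)^T \big)
\]
is real-linear and invertible in $(\eta,\Omega)$. It exchanges the two equations (\ref{alg}) and preserves minimality. It turns this case into case (1), so the codimension is at least $2m_2+1$.

\noindent\textbf{(3)} Otherwise there are $r \in K$ and $r' \in K'$ with $r \eta_1 \neq 0$ and $r' \eta_2 \neq 0$. Vectors tangent to the stratum satisfy $r \, \delta\Omega \, r'^\dagger = 0$. For (\ref{tangent}) with $y=0$, the left hand side is $\ii \, (r \eta_1) \sigma_1 X^\dagger (r' \eta_2)^\dagger$, which takes every complex value. The codimension is at least $2$.
\end{proof}

\begin{theorem}
\label{thm:reg}
Let $u$ be a smooth solution of (\ref{FL}) on $\R^2$ and $\Gamma$ any invertible matrix. Let $\mathcal{B} \subset M_\Gamma$ be the set of parameters for which $\det \Omega$ has a zero in $\R^2$.
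\begin{enumerate}
\item In type I, $\mathcal{B}$ is empty.
\item In type II, $\mathcal{B}$ is a finite union of smooth images of manifolds of dimension at most $\dim M_\Gamma - (2m_0-1)$. In particular, $u'$ is smooth on $\R^2$ for almost every parameter.
\item In type III, the zeros of $\det \Omega$ are isolated for almost every parameter.
\end{enumerate}
\end{theorem}
\begin{proof}
$\mathcal{B}$ is the image of $\Sigma \times \R^2$ under the inverses of the diffeomorphisms in Lemma~\ref{lem:M}. This gives the first two statements.

The map $(d,x,t) \mapsto d(x,t)$ is a submersion. By Sard's theorem, for almost every $d$ the map $(x,t) \mapsto d(x,t)$ is transversal to all strata. It then meets only strata of codimension $2$, each at isolated points. Near a point of such a stratum, $\Sigma$ coincides with the stratum.
\end{proof}

\subsection{Zero seed solutions}
For $u=0$ we have $\eta_1 = e^{-\varphi(\Gamma)} a_1$ and $\eta_2 = e^{\varphi(\Gamma)} a_2$, with constant $a_j$ and $\varphi(\Gamma) = \half (\Gamma^{-1} x + \Gamma t)$. If $\Gamma$ is simple, we call $u'$ an \emph{$n$-soliton solution}.

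From now on, in type II we assume $\sigma_1 = I_{m_1}$, so that $m_0 = m_1$. This is no restriction. Indeed, (\ref{FL}) is unchanged if both $\sigma_j$ change sign, and $u \mapsto u^T$ replaces $(\sigma_1,\sigma_2)$ by $(\sigma_2^T,\sigma_1^T)$. On triples, these operations act by $\Omega \mapsto -\Omega$ and by the substitution in case (2) above.

For an elementary transformation we set
\[
 \Phi = (\eta_1, \Re \Omega) \in \R^{2m_0+1} \quad \mbox{(type II)} \, , \qquad
 \Phi = \Omega \in \R^2 \quad \mbox{(type III)} \, .
\]
By (\ref{alg}), $\Phi$ and $\Omega$ have the same zeros. We call a zero \emph{non-degenerate} if $\Phi_x$ and $\Phi_t$ are linearly independent over $\R$. Such a zero is isolated.

\begin{remark}
\label{rem:IFT}
Let $\Phi$, with values in $\R^k$, be a $C^1$ function of $(x,t)$ and of a parameter in a Banach space. Suppose that, at a non-degenerate zero, it is a submersion in all variables together. Then its zero set is locally a manifold whose projection to the parameter space is an immersion. The parameters for which there is a zero nearby thus form a $C^1$ submanifold of codimension $k-2$. For $k=2$ the submersion property is automatic, and we get an open set. \hfill $\Box$
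\end{remark}

\begin{proposition}
\label{prop:sharp}
Let $u=0$, $n \geq 2$, and let $\Gamma$ be simple. In type II, $\mathcal{B}$ contains a submanifold of codimension exactly $2m_0-1$. In type III, it contains a non-empty open set.
\end{proposition}
\begin{proof}
We perform $n$ elementary transformations. In the first $n-2$ we take $a_2=0$ and $a_1 \sigma_1 a_1^\dagger \neq 0$. Their potentials have no zeros, and the seed remains zero.

In the next one, with eigenvalue $\beta$, we take $a = a_1 \sigma_1 a_1^\dagger \neq 0$ and $b = a_2 \sigma_2 a_2^\dagger \neq 0$. This gives the regular soliton
\[
 u = - \frac{2 \Re(\beta) \, \sigma_2 a_2^\dagger a_1}{\ii \beta^\ast a \, e^{-2 \varphi(\beta)^\ast} + b \, e^{2 \varphi(\beta)}} \, , \qquad
 u_x = \mu \, u \, , \qquad \mu = \frac{\ii \, a - b \, \tau/\beta}{\ii \beta^\ast a + b \, \tau} \, ,
\]
where $\tau = e^{4 \Re \varphi(\beta)}$. As a function of $\tau$, $\mu$ is a non-constant M\"obius map with a non-real pole. Its values therefore fill an arc of a proper circle. If $\gamma$ is the last eigenvalue, we can thus pick a point where $\mu/\gamma \notin \R$. We prescribe the row $\eta$ of the last transformation at this point, using that the null vectors of an indefinite form span the whole space.

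In type II, take $\eta_1=0$ and a null vector $\eta_2$ with $\eta_2 u \neq 0$. Then $\Omega=0$, $\eta_{1x} = (\mu/\gamma) \, \eta_2 u$ and $\eta_{1t} = \eta_2 u$. So the zero is non-degenerate. Since $\Omega = (\ii \gamma^\ast A + B)/(2 \Re \gamma)$ and $\eta_2 \neq 0$, the map $\eta \mapsto \Phi$ is a submersion there.

In type III, take null vectors $\eta_1,\eta_2$ with $\zeta = \eta_2 u \theta_1 \neq 0$. Then $\Omega=0$, $\Omega_x = \ii \mu \zeta/\gamma$ and $\Omega_t = \ii \zeta^\ast$. For a suitable phase of $\eta_1$, the zero is non-degenerate.

Lemma~\ref{lem:comp} and Remark~\ref{rem:IFT} now give the assertion.
\end{proof}

\begin{example}
\label{ex}
Let $\sigma_1=1$, $\sigma_2 = \mathrm{diag}(1,-1)$, $\Gamma = \mathrm{diag}(1,3)$ and $a_1 = (1,1)^T$. Let $a_2$ have the rows $(1,0)$ and $(\kappa,\sqrt{2})$, with $|\kappa|^2=5$. In terms of $X = e^{x+t}$ and $Y = e^{x/3+3t}$,
\[
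 16 \, XY \det \Omega = - \big( 1 + X^2 Y^2 - 2 \Im(\kappa) \, XY \big) + 4 \ii \, \big( X^2 + Y^2 - \Re(\kappa) \, XY \big) \, .
\]
A zero requires $\Im \kappa \geq 1$ and $\Re \kappa \geq 2$. Hence exactly one member of this circle of $2$-solitons is singular, namely the one with $\kappa = 2+\ii$. For $t<0$ it is smooth and decays exponentially as $x \to \pm\infty$. It blows up at the single point $(0,0)$. \hfill $\Box$
\end{example}

\section{Completeness of the vectorial Darboux transformation}
\label{sec:complete}
Let $R = \cI \times \cJ$ be a compact rectangle containing the origin, possibly on its boundary. We call the part of $R$ on the coordinate axes the \emph{cross}. Solutions are determined by their \emph{Goursat data}
\[
 u(x,0) = f(x) \, , \qquad u(0,t) = g(t) \, .
\]
Fix an integer $s \geq 2$. Let $\cX$ be the Banach space of pairs $F=(f,g) \in C^s(\cI) \times C^s(\cJ)$ with $f(0)=g(0)$. In terms of $w = u - g(t)$, the Goursat problem reads
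\begin{equation}
 w_t = \int_0^x N(w+g) \, dx \, . \label{ODE}
\end{equation}
This is an ordinary differential equation in $C^s(\cI)$ with a polynomial right hand side.

Let $\cG \subset \cX$ be the set of data whose solution exists on all of $R$. By the standard theory of such equations, solutions are unique, $\cG$ is open and contains $0$, and $u \in C^s(R)$ depends smoothly on $F \in \cG$. Smooth data in $\cG$ give smooth solutions, because each higher $x$-derivative obeys a linear equation. Approximating the data by smooth ones extends Theorem~\ref{thm:MHY} to seeds with data in $\cG$.

\begin{lemma}
\label{lem:G}
Let $u$ have data in $\cG$, and let $(\Gamma,\eta,\Omega)$ be a Darboux triple for $u$ with $\Omega$ invertible on the cross. The data of $u'$ belong to $\cG$ if and only if $\Omega$ is invertible on $R$.
\end{lemma}
\begin{proof}
Sufficiency is Theorem~\ref{thm:MHY}. Conversely, let $(x_0,t_0)$ be a zero of $\det \Omega$ with minimal $|t_0|$. Then $t_0 \neq 0$. A solution on $R$ with the data of $u'$ would coincide with $u'$ for $t$ between $0$ and $t_0$. This contradicts Corollary~\ref{cor:true}.
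\end{proof}

The key observation is that Darboux transformations act on data, whether or not the Goursat problem is solvable. Let $\Re \gamma \neq 0$ and let $c$ be a row vector. Given $F \in \cX$, we solve (\ref{linx}) and (\ref{lint}) along the cross, with $\Gamma=\gamma$ and $\eta(0,0)=c$. We then set
\begin{equation}
 T_{\gamma,c} \, F = F - \frac{2 \Re(\gamma) \, \theta_2 \eta_1}{\ii \gamma^\ast A + B} \, . \label{T}
\end{equation}
This is a smooth map into $\cX$, defined on the open set of those $F$ for which the denominator has no zero on the cross. By Lemma~\ref{lem:inv}, it is a diffeomorphism between open sets. Its inverse is $T_{-\gamma^\ast,c'}$, where $c'$ depends only on $\gamma$ and $c$.

Fix an open disc $\mathbb{D}$ that is centred on the imaginary axis and does not contain $0$. It may be arbitrarily small.

\begin{lemma}
\label{lem:span}
Let $F \in \cX$. For imaginary $z \in \mathbb{D}$ and a solution $\eta$ on the cross with $\Gamma = z$, the number $\ii z^\ast A + B$ is constant. The functions $\theta_2 \eta_1$, for all such $z$ and $\eta$ with $\ii z^\ast A + B \neq 0$, have dense real span in $\cX$.
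\end{lemma}
\begin{proof}
Let $z = \lambda^2$, $J = \mathrm{diag}(I_{m_1},-I_{m_2})$ and
\begin{align*}
 U &= -\half \lambda^{-2} J + \lambda^{-1} \begin{pmatrix} 0 & -\ii v_x \\ u_x & 0 \end{pmatrix} , \\
 V &= -\half \lambda^2 J + \lambda \begin{pmatrix} 0 & \ii v \\ u & 0 \end{pmatrix}
      + \begin{pmatrix} \ii v u & 0 \\ 0 & -\ii u v \end{pmatrix} .
\end{align*}
The row $q = (\lambda \eta_1, \eta_2)$ satisfies $q_x = qU$ and $q_t = qV$. Since $z^\ast = -z$, the column $p$ with blocks $-\ii \lambda \theta_1$ and $\theta_2$ satisfies $p_x = -Up$ and $p_t = -Vp$. Hence $qp = \ii z^\ast A + B$ is constant, and $Q = pq$ solves
\begin{equation}
 Q_x = [Q,U] \quad \mbox{on } \cI \, , \qquad Q_t = [Q,V] \quad \mbox{on } \cJ \, . \label{Q}
\end{equation}

Every continuous real functional on $\cX$ has the form $\Re \ell$ with complex-linear $\ell$. Suppose that it annihilates the functions in the lemma. By continuity, it annihilates $\theta_2 \eta_1$ also when $qp=0$. For block matrix functions on the cross, define the complex-linear functional
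\[
 L(Q) = \ell(Q_{21}) + \ii \, \ell(\sigma_2 Q_{12}^\dagger \sigma_1)^\ast \, .
\]
Then $L(pq) = 2 \lambda \Re \ell(\theta_2 \eta_1) = 0$. The values of $pq$ at the origin span all square matrices over $\mathbb{C}$, since the matrices $c^\dagger c$ do. So $L$ annihilates all solutions of (\ref{Q}). By analytic continuation with fixed $Q(0,0)$, this holds for all $\lambda \neq 0$.

Write a function on the cross as $(Q^{\cI},Q^{\cJ})$. We split $L = L_1 + L_2$, where
\[
 L_1(Q^{\cI}) = L \big( Q^{\cI} - Q^{\cI}(0), \, 0 \big) \, , \qquad
 L_2(Q^{\cJ}) = L \big( Q^{\cJ}(0), \, Q^{\cJ} \big) \, .
\]
Evaluate both on the solution of (\ref{Q}) with a fixed value at the origin. Then $L_2$ is entire in $\lambda$. On the other hand, $L_1$ is entire in $1/\lambda$, and it vanishes at $\lambda = \infty$ because $U$ does. Their sum is zero, so both vanish by Liouville's theorem.

Lemma~\ref{lem:app}, applied with the parameters $1/\lambda$ and $\lambda$, gives $L_1 = L_2 = 0$. Thus $\ell = 0$, and the Hahn-Banach theorem completes the proof.
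\end{proof}

\begin{proposition}
\label{prop:dense}
For every $F \in \cX$, the images of $F$ under finite compositions of maps $T_{\gamma,c}$ with $\gamma \in \mathbb{D}$ are dense in $\cX$.
\end{proposition}
\begin{proof}
Let $\mathcal{S}$ be the closure of the set of these images. By continuity, each $T_{\gamma,c}$ with $\gamma \in \mathbb{D}$ maps the points of $\mathcal{S}$ in its domain into $\mathcal{S}$.

Let $G \in \mathcal{S}$, and let $z$ and $\eta$ be as in Lemma~\ref{lem:span} for the data $G$, with $c = \eta(0,0)$. By (\ref{T}), the map $(\epsilon,G') \mapsto T_{z+\epsilon,c} \, G'$ is smooth near $(0,G) \in \R \times \cX$. At $\epsilon=0$ it is the identity, and its $\epsilon$-derivative at $G$ is a non-zero real multiple of $\theta_2 \eta_1$. We compose such maps, replacing $\epsilon$ by suitable real multiples. For each $W$ in the dense span of Lemma~\ref{lem:span}, this gives a curve
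\[
 G_\epsilon = G + \epsilon W + O(\epsilon^2) \quad \mbox{in } \mathcal{S} \, .
\]

Suppose that $F_1 \in \cX$ is not in $\mathcal{S}$. We apply Ekeland's variational principle \cite{Ekeland} to the distance from $F_1$, on the complete metric space $\mathcal{S}$. It provides $G \in \mathcal{S}$ such that
\[
 \| G' - F_1 \| + \half \| G' - G \| \geq \| G - F_1 \| =: \rho > 0 \qquad \mbox{for all } G' \in \mathcal{S} \, .
\]
Choose $W$ with $\| W - (F_1 - G) \| \leq \rho/4$. For $G' = G_\epsilon$ and small $\epsilon>0$, the left hand side is at most $\rho - \frac34 \epsilon \rho + \frac58 \epsilon \rho + O(\epsilon^2) < \rho$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:complete}
Let $\sigma_1,\sigma_2$ be arbitrary, $u_0$ a smooth solution of (\ref{FL}) on $R$, and $\epsilon>0$. In the following, $\Gamma$ denotes a simple matrix of finite size with eigenvalues in $\mathbb{D}$.
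\begin{enumerate}
\item For any smooth Goursat data $F$, there are a smooth solution $u$ on $R$ with $\| u - u_0 \|_{C^s(R)} < \epsilon$ and a Darboux triple $(\Gamma,\eta,\Omega)$ for $u$, such that $\Omega$ is invertible on the cross and $u'$ has the data $F$. The Goursat problem for $F$ is solvable on $R$ if and only if $\det \Omega$ has no zero in $R$, and then its solution is $u'$.
\item Every smooth solution on $R$ is within $\epsilon$, in $C^s(R)$, of a transform of $u_0$ itself by a triple $(\Gamma,\eta,\Omega)$ with $\Omega$ invertible on $R$.
\end{enumerate}
In particular, every smooth solution on $R$ is a vectorial Darboux transform of an arbitrarily small solution, and it is a limit in $C^\infty(R)$ of multi-soliton solutions.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dense}, some composition maps $F$ into a prescribed neighbourhood in $\cG$ of the data of $u_0$. The image is smooth. Let $u$ be its solution.

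These properties persist under small changes of the eigenvalues, so we may assume that their imaginary parts are distinct. The eigenvalues $-\gamma_j^\ast$ of the inverse composition then lie in $\mathbb{D}$ and form a simple $\Gamma$. By Lemma~\ref{lem:comp}, the inverse composition is given by a single triple along the cross. Since $u$ is a solution, this triple extends to $R$. Lemma~\ref{lem:G} now gives the first statement.

For the second statement, we apply Proposition~\ref{prop:dense} to the data of $u_0$ and approximate the data of the given solution. We conclude in the same way, using openness of $\cG$ and continuous dependence.
\end{proof}

\section{Blow-up and generic global existence}
\label{sec:blowup}
By Theorem~\ref{thm:complete}, every blow-up in the Goursat problem is a zero of a finite determinant. We now measure the set of data for which it occurs. We vary only the initial value $f$ and keep the boundary value $g$ fixed. Let
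\[
 \cY = \{ (\phi,0) \in \cX \, : \, \partial_x^j \phi(0) = 0 \, , \; j = 0,\ldots,s \} \, .
\]
Smooth functions $\phi$ that vanish near $0$ are dense in $\cY$. We call $F + \cY$ a \emph{slice}. We need two properties of slices.
\begin{itemize}
\item Each $T_{\gamma,c}$ maps slices into slices. Indeed, the $s$-jet of $\eta(\cdot,0)$ at $0$ is determined by $\gamma$, $c$ and the $s$-jet of $f$.
\item On $\cG$, the derivative of $f \mapsto u(\cdot,t_0)$ maps $\cY$ onto $\cY$. Indeed, the linearization of (\ref{ODE}) restricts to a linear differential equation in $\cY$.
\end{itemize}

\begin{lemma}
\label{lem:sub}
In type II, let $F \in \cG$ be in the domain of $T_{\gamma,c}$, and let $\Omega(x_0,t_0)=0$. Then the derivative of $\Phi(x_0,t_0)$ with respect to $F$ maps $\cY$ onto $\R^{2m_0+1}$.
\end{lemma}
\begin{proof}
We work on the line $t=t_0$. The value $\eta(0,t_0)$ is constant on the slice. By the second property above, we may prescribe any variation $\delta u_x \in C^{s-1}(\cI)$ that vanishes near $x=0$.

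Since $\Omega \neq 0$ on the cross, $\eta$ vanishes nowhere and $x_0 \neq 0$. We take $x_0>0$, the other case being the same. As $\eta_1(x_0)=0$, we have $\eta_2(x_0) \neq 0$. Let $x_1 \geq 0$ be minimal such that $\eta_2 \neq 0$ on $(x_1,x_0]$.

Any smooth row $\psi$ on $[x_1,x_0]$ that vanishes near $x_1$ occurs as $\delta\eta_1$. To see this, set
\[
 \delta u_x = \frac{\eta_2^\dagger}{\eta_2 \eta_2^\dagger} \, \big( \gamma \psi_x + \half \psi - \delta\eta_2 \, u_x \big) \, .
\]
This solves the linearization of the first equation in (\ref{linx}). The linearization of the second becomes a real-linear differential equation for $\delta\eta_2$, which we solve with $\delta\eta_2=0$ near $x_1$. We extend $\delta u_x$ by zero to the left, and in any way to the right. In particular, $\delta\eta_1(x_0)$ is arbitrary.

It remains to vary $h = \Re \Omega$ at $x_0$ with $\delta\eta_1(x_0)=0$. By (\ref{Omx}),
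\[
 h_x = \Re(\gamma^{-1}) \, h + \half \Im(\gamma^{-1}) \, \eta_1 \eta_1^\dagger - \Im(\eta_{1x} \eta_1^\dagger) \, .
\]
For $\psi$ with compact support in $(x_1,x_0)$, an integration by parts gives
\[
 \delta h(x_0) = - \int_{x_1}^{x_0} e^{\Re(\gamma^{-1}) (x_0-x)} \,
   \Im \big( (2 \eta_{1x} - \gamma^{-1} \eta_1) \, \psi^\dagger \big) \, dx \, .
\]
Suppose this vanishes for all such $\psi$. Then $2 \eta_{1x} = \gamma^{-1} \eta_1$. Since $\eta_1$ and $h$ vanish at $x_0$, both vanish on $[x_1,x_0]$. It follows that $\eta_2(x_1) \neq 0$, so $x_1=0$. But then $\Omega(0,t_0)=0$, a contradiction.
\end{proof}

We say that a subset of a slice has \emph{codimension at least $k$} if it is covered by the images of countably many $C^1$ Fredholm maps of index at most $-k$, defined on separable Banach manifolds. For $k \geq 1$ all points of such images are critical values. The subset is then meagre by the Sard-Smale theorem \cite{Smale}.

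\begin{theorem}
\label{thm:blowup}
Let $R$ be any compact rectangle containing the origin.
\begin{enumerate}
\item In type I, $\cG = \cX$.
\item In type II, the data outside $\cG$ form, in every slice, a closed set of codimension at least $2m_0-1$. Hence $\cG$ is open and dense in every slice. In some slices, these data contain a $C^1$ submanifold of codimension exactly $2m_0-1$.
\item In type III, $\cX \setminus \cG$ has interior points.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $\cG$ is open and non-empty. By Proposition~\ref{prop:dense} and inversion, every $F \in \cX$ is obtained from a point of $\cG$ by finitely many maps $T = T_{\gamma,c}$. In type I these maps preserve $\cG$, by Proposition~\ref{prop:Sigma} and Lemma~\ref{lem:G}.

In type II, call $F$ \emph{tame} if it has a neighbourhood $\mathcal{N}$ in its slice such that $\mathcal{N} \setminus \cG$ has codimension at least $2m_0-1$. Points of $\cG$ are tame. Let $F$ be tame and in the domain of $T$, and shrink $\mathcal{N}$ so that it lies in this domain. Let
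\[
 Z = \{ (G,x,t) \in (\mathcal{N} \cap \cG) \times R \, : \, \Phi = 0 \} \, ,
\]
and let $\pi$ be the projection to $\mathcal{N}$. By Lemma~\ref{lem:G},
\[
 T(\mathcal{N}) \setminus \cG \; \subset \; T(\mathcal{N} \setminus \cG) \, \cup \, T(\pi Z) \, .
\]
Decompose $R$ into its interior, its open edges and its corners. By Lemma~\ref{lem:sub}, the part of $Z$ over a piece of dimension $j \leq 2$ is a $C^1$ submanifold of codimension $2m_0+1$. On it, $\pi$ is Fredholm of index
\[
 j - (2m_0+1) \leq -(2m_0-1) \, .
\]
Since $T$ is a local diffeomorphism between slices, $TF$ is tame. By induction, all data are tame. Slices are separable, so the bound on the codimension follows.

For the remaining assertions, take the regular soliton and the elementary transformation $T$ with a non-degenerate zero from the proof of Proposition~\ref{prop:sharp}. After a translation, this zero lies in the interior of a small rectangle $R_0 \subset R$ with a corner at the origin, and it is the only zero in $R_0$. We apply Remark~\ref{rem:IFT} on $R_0$, with the data of the seed as the parameter. In type II the parameter runs through a slice, and Lemma~\ref{lem:sub} gives the submersion property. In type III it runs through all nearby data.

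By Lemma~\ref{lem:G}, $T$ maps the resulting submanifold, respectively open set, to data that have no solution on $R_0$. Restriction of data from $R$ to $R_0$ is a continuous linear surjection, and it maps slices onto slices. Taking preimages completes the proof.
\end{proof}

We turn to the initial value problem on the line, where decay at $+\infty$ replaces the boundary value. Fix $\nu>0$. Let $\mathcal{E}$ be the Fr\'echet space of smooth $m_2 \times m_1$ matrix functions on $\R$ for which all seminorms
\[
 \| f \|_{s,X} = \max_{j \leq s} \, \sup_{x \geq X} \, e^{\nu (x-X)} \, | \partial_x^j f(x) | \, , \qquad s \geq 2 \, , \quad X \in \R \, ,
\]
are finite. A \emph{global solution} is a smooth curve $t \mapsto u(\cdot,t) \in \mathcal{E}$, defined for all $t \in \R$, that solves (\ref{FL}).

\begin{corollary}
\label{cor:ivp}
A global solution is determined by its initial value. In type II, the initial values of global solutions form a dense $G_\delta$ subset of $\mathcal{E}$. In type III, their complement has interior points.
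\end{corollary}
\begin{proof}
Let $E_{s,X}$ be the Banach space of $C^s$ functions on $[X,\infty)$ with the above norm. In it, (\ref{FL}) is the polynomial differential equation
\[
 u_t = - \int_x^\infty N(u) \, dx \, .
\]
Uniqueness, continuous dependence and persistence of smoothness hold as for (\ref{ODE}). Let $\mathcal{E}_k$ be the set of $f \in \mathcal{E}$ whose solution in $E_{2,-k}$ exists for $|t| \leq k$. These sets are open and decrease with $k$. Their intersection is the set of initial values of global solutions.

\emph{Type II.} Let $f \in \mathcal{E}$, $k$ and $s$ be given. The equation is translation invariant and has the zero solution, and $\| f \|_{2,X} \to 0$ as $X \to \infty$. Hence, for large $X$, the solution exists in $E_{2,X}$ for $|t| \leq k$.

We apply Theorem~\ref{thm:blowup} to $[-k,X] \times [-k,k]$, with the origin moved to $(X,0)$ and $g = u(X,\cdot)$. It gives a smooth $\phi$, vanishing near $X$ and to the right of it, with $\| \phi \|_{s,-k}$ arbitrarily small, such that the Goursat problem for $(f+\phi,g)$ is solvable. The two solutions join smoothly along $x=X$. Indeed, their $x$-derivatives there solve the same differential equations in $t$, with the same initial values. Thus $f + \phi \in \mathcal{E}_k$.

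Since $s$ and $k$ are arbitrary and the sets decrease, each $\mathcal{E}_k$ is dense. Baire's theorem applies.

\emph{Type III.} Take $\Gamma = \mathrm{diag}(\gamma_1,\gamma_2)$ with $0 < \gamma_1 < \gamma_2 < 1/\nu$. The proof of Proposition~\ref{prop:sharp} gives an open set of $2$-solitons $w$, each an elementary transform of a regular soliton, with a non-degenerate zero. For almost all of them the zeros of $\det \Omega$ are isolated, by Theorem~\ref{thm:reg}, and the matrix $C$ with entries $(a_2 \sigma_2 a_2^\dagger)_{ij}/(\gamma_i+\gamma_j)$ is invertible. Fix such a $w$.

As $x \to \infty$, we have $e^{-\varphi(\Gamma)} \Omega \, e^{-\varphi(\Gamma)} \to C$, locally uniformly in $t$. So $w$ is regular for large $x$, and is $O(e^{-x/\gamma_2})$ with all its derivatives. After a translation, there is thus a rectangle $R = \cI \times \cJ$ with the non-degenerate zero in its interior, such that $\Omega$ is invertible on $t=0$ and on $[0,\infty) \times \cJ$.

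As in the proof of Theorem~\ref{thm:blowup}, the Goursat data of $w$ are an interior point of $\cX \setminus \cG$. By continuous dependence in $E_{2,0}$, a global solution with initial value near $w(\cdot,0)$ would have Goursat data near those of $w$. So there is no such solution.
\end{proof}

\section{Conclusions}
\label{sec:concl}
The transformation of \cite{MHY} reaches every smooth solution of the matrix FL equation on a compact rectangle, from seeds that are arbitrarily small. This turns the question of blow-up for general data into a question about Darboux potentials. For indefinite nonlinearities, the answer depends on whether one of the two signature matrices is still definite. If so, the potential degenerates in codimension at least three, which a generic solution avoids. If not, it can degenerate in codimension two, and such singularities are stable. Example~\ref{ex} shows that the restriction to generic data is needed already for two components.

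Several questions remain open. Theorem~\ref{thm:complete} gives no bound on the size $n$ of the spectral matrix. Theorem~\ref{thm:reg} and Proposition~\ref{prop:sharp} give the size of the set of singular $n$-solitons, but no explicit description of it for general $n$. Corollary~\ref{cor:ivp} neither assumes nor asserts decay as $x \to -\infty$, and we have not proved a version of it in unweighted Sobolev spaces.

\appendix
\section{Functionals that annihilate all squared eigenfunctions}
\label{app}
Let $\cI$ be a compact interval and $J = \mathrm{diag}(I_{m_1},-I_{m_2})$. We write $Q = Q_d + Q_o$ for the block-diagonal and off-diagonal parts of a matrix function on $\cI$. Let $P$ be off-diagonal and $D$ block-diagonal, both of class $C^{s-1}$. We define $\mathcal{L}_\lambda : C^s \to C^{s-1}$ by
\[
 \mathcal{L}_\lambda Q = Q_x - [Q, -\half \lambda^2 J + \lambda P + D] = Q_x - [Q,D] - \lambda [Q,P] - \lambda^2 J Q_o \, .
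\]

\begin{lemma}
\label{lem:app}
Let $L$ be a continuous complex-linear functional on $C^s$ that vanishes on block-diagonal functions and on $\ker \mathcal{L}_\lambda$ for all $\lambda \neq 0$. Then $L=0$.
\end{lemma}
\begin{proof}
For $\phi \in C^{s-1}$ and $\lambda \neq 0$, let $Y_\lambda(\phi) = L(Q)$, where $Q$ is any solution of $\mathcal{L}_\lambda Q = \phi$. By assumption, the choice of $Q$ does not matter. Choosing the solution that vanishes at a fixed point, we see that $Y_\lambda$ extends to an entire function, with $\| Y_\lambda \| \leq C e^{C |\lambda|^2}$.

\noindent\textbf{(1)} We show that $Y_\lambda$ is a polynomial. On the eight rays $\arg \lambda = \pi/8 + j\pi/4$ we have $|\Re \lambda^2| = |\lambda|^2/\sqrt{2}$. There we choose a different solution, $Q = e^{\kappa x} G$, with $\kappa \geq 1$ to be fixed.

We extend $P$, $D$ and $\psi = e^{-\kappa x} \phi$ to the space $C_b^{s-1}(\R)$ of functions with $s-1$ bounded continuous derivatives. On this space, $\partial_x + a$ has an inverse of norm at most $1/|\Re a|$, given by a convolution. It suffices to solve
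\begin{align*}
 G_d &= (\partial_x + \kappa)^{-1} \big( [G_d,D] + \lambda [G_o,P] + \psi_d \big) \, , \\
 G_o &= (\partial_x + \kappa - \lambda^2 J)^{-1} \big( [G_o,D] + \lambda [G_d,P] + \psi_o \big) \, .
\end{align*}
Put $\alpha = \| G_d \|$ and $\beta = |\lambda| \, \| G_o \|$. If $|\lambda|^2 \geq 5 \kappa$, the linear part of the right hand side maps $(\alpha,\beta)$ to at most
\[
 \big( C \kappa^{-1} (\alpha + \beta) \, , \; C (\alpha + |\lambda|^{-2} \beta) \big) \, ,
\]
where $C$ is independent of $\kappa$ and $\lambda$. In the norm $\kappa^{1/2} \alpha + \beta$, it thus has operator norm $O(\kappa^{-1/2})$. We fix $\kappa$ so that this norm is at most $1/2$.

We obtain a solution $G$ that stays bounded in $C^{s-1}$ as $\lambda \to \infty$ on the rays. The differential equation then gives $\| Q \|_{C^s(\cI)} = O(|\lambda|^2)$. Hence the entire function $Y_\lambda(\phi)$, of order at most two, is $O(|\lambda|^2)$ on rays that enclose angles $\pi/4 < \pi/2$. By the Phragm\'en-Lindel\"of and Liouville theorems, it is a polynomial of degree at most two.

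\noindent\textbf{(2)} Suppose that $Y_\lambda = \sum_{j=0}^k \lambda^j Y^{(j)}$ with $Y^{(k)} \neq 0$, and set $Y^{(-1)}=0$. We compare coefficients in $Y_\lambda(\mathcal{L}_\lambda Q) = L(Q)$, using that $C^s$ is dense in $C^{s-1}$.

The order $\lambda^{k+2}$ shows that $Y^{(k)}$ vanishes on off-diagonal functions. The order $\lambda^{k+1}$ gives
\[
 Y^{(k-1)}(JZ) = - Y^{(k)}([Z,P]) \qquad \mbox{for off-diagonal } Z \in C^{s-1} \, .
\]
For block-diagonal $Q$ we have $L(Q)=0$. So the order $\lambda^k$ gives, with $Z = J[Q,P]$,
\[
 0 = Y^{(k)} \big( Q_x - [Q,D] \big) - Y^{(k-1)}([Q,P])
   = Y^{(k)} \big( Q_x - [Q,D] + [J[Q,P],P] \big) \, .
\]
By solving a linear differential equation for $Q$, the last argument can be made any block-diagonal $C^{s-1}$ function. Thus $Y^{(k)}=0$, a contradiction. Hence $Y_\lambda = 0$, and therefore $L=0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Fokas} A.S. Fokas, On a class of physically important integrable equations, Physica D 87 (1995) 145.
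\bibitem{LF} J. Lenells and A.S. Fokas, On a novel integrable generalization of the nonlinear Schr\"odinger equation, Nonlinearity 22 (2009) 11.
\bibitem{GL} B. Guo and L. Ling, Riemann-Hilbert approach and $N$-soliton formula for coupled derivative Schr\"odinger equation, J. Math. Phys. 53 (2012) 073506.
\bibitem{LFZ} L. Ling, B.-F. Feng and Z. Zhu, General soliton solutions to a coupled Fokas-Lenells equation, arXiv:1611.10057.
\bibitem{MHY} F. M\"uller-Hoissen and R. Ye, A vectorial Darboux transformation for integrable matrix versions of the Fokas-Lenells equation, arXiv:2508.17534.
\bibitem{DW} M. Dong and L. Wang, Real-spectrum Darboux limits at multiple spatial roots of the coupled Fokas-Lenells system, arXiv:2607.17955.
\bibitem{CF} Q. Cheng and E. Fan, The Fokas-Lenells equation on the line: Global well-posedness with solitons, J. Differential Equations 366 (2023) 320.
\bibitem{LCF} Y. Li, Q. Cheng and E. Fan, Existence of global solutions to the Fokas-Lenells equation with arbitrary spectral singularities, arXiv:2512.21536.
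\bibitem{TU} C.-L. Terng and K. Uhlenbeck, B\"acklund transformations and loop group actions, arXiv:math/9805074.
\bibitem{Brander} D. Brander, Loop group decompositions in almost split real forms and applications to soliton theory and geometry, arXiv:0805.1979.
\bibitem{Kaup} D.J. Kaup, Closure of the squared Zakharov-Shabat eigenstates, J. Math. Anal. Appl. 54 (1976) 849.
\bibitem{HL} E. Heintze and X. Liu, Homogeneity of infinite dimensional isoparametric submanifolds, Ann. of Math. 149 (1999) 149.
\bibitem{BC} R. Beals and R.R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984) 39.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Ekeland} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974) 324.
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965) 861.
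\end{thebibliography}

\end{document}
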